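\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
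\newcommand{\del}{\partial}
\newcommand{\im}{\operatorname{im}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{\bf Field strengths and Chern-Simons terms in Poisson gauge theory: a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the local covariant quantities and the local gauge invariant actions of Poisson electrodynamics, for an arbitrary Poisson tensor $\Theta$ and without expanding in it. Every covariant quantity, of any order in derivatives, is a function of the covariant coordinates, of one field strength and of its covariant derivatives. In dimension $n$, the gauge invariant actions modulo strictly invariant Lagrangians form the space $\bigoplus_{k\geq0}H^{n+1-2k}(U)$, where $U$ is the manifold of two-forms $F$ with $\det(\I+\Theta F)\neq0$. On the component of the vacuum, this shows that the Poisson Chern-Simons term on $\R^3$ is unique. It also yields new Chern-Simons terms with no commutative counterpart, some of them on $\R^4$.
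\end{abstract}

\section{Introduction}

Poisson electrodynamics is the semiclassical limit of noncommutative $U(1)$ gauge theory. Spacetime is a Poisson manifold $(X,\Theta)$, and the gauge transformations close on the Poisson algebra of functions \cite{KV,K21,KKV}. In its geometric formulation \cite{KSS,DIMV}, a potential is a bisection $\Sigma$ of a symplectic groupoid $(\cG,\omega)$ over $X$, and the gauge transformations are translations by Lagrangian bisections.

The theory has several field strengths. The restriction of $\omega$ to $\Sigma$ gives a covariant two-form $F^s$ and an invariant one $F^t$, while the method of constraints gives a covariant matrix $\cF_{ab}$ \cite{K21,KKV}. Di Cosmo, Kupriyanov and Vitale \cite{DKV} related these objects to one another, showed that they vanish together, and proposed a three-dimensional Chern-Simons action. Since then, Kurkov \cite{Kur26} has mapped the Maxwell-type action for linear $\Theta$ and small fields to the ordinary Maxwell action, and Sharapov and Shcherbatov \cite{ShSh} have found exact solutions of three-dimensional models with constant $\Theta$. Other invariant actions are constructed in \cite{Sh,Kur25}.

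These works deal with particular field strengths and particular actions. Here we determine all of them, for every Poisson manifold. The answer is expressed through the open set
\be\label{U}
U=\{(y,F)\in\wedge^2T^*X\ :\ \det(\I+\Theta(y)F)\neq0\}.
\ee
There are two main results.

The first (Theorem \ref{thmA}) is that the relations of \cite{DKV} are instances of a general rule. Every local covariant quantity is a function of the covariant coordinates and of $F^t$ and its derivatives. The only constraints on these are $\dd F^t=0$ and $F^t\in U$.

The second (Theorem \ref{thmB}) is the isomorphism
\be\label{main}
\frac{\text{gauge invariant local actions}}{\text{actions of strictly invariant Lagrangians}}\ \simeq\ \bigoplus_{k\geq0}H^{n+1-2k}(U),\qquad n=\dim X,
\ee
together with explicit representatives. We call the elements of this quotient Chern-Simons terms. For $\Theta=0$ the set $U$ retracts onto $X$, and one finds the familiar list. When $\Theta$ reaches rank four, $U$ has additional topology and new terms appear. On the component of the vacuum we count them for every Poisson manifold of dimension at most five, and for constant $\Theta$ in every dimension. For example, constant $\Theta$ of maximal rank admits $1,2,4,7,11$ independent terms in dimensions $3,5,7,9,11$, where commutative electrodynamics admits one. The Lie-Poisson structure of $\mathfrak{aff}(\C)$ admits one on $\R^4$, where commutative electrodynamics admits none.

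Several ideas come from earlier work. For $\Theta=0$ the first result is Utiyama's theorem \cite{Ut}. The commutative classification rests on the covariant Poincar\'e lemma \cite{BDK,DHTV,BBH}, and our Lemma \ref{local} adapts its descent argument to smooth functions on an open set of field strengths. Passing from local to global variational statements by means of sheaves goes back to Takens \cite{Tak}. The invertibility of $\I+\Theta F$ is the known condition for transforming a Poisson structure by a two-form \cite{SeW,BR}. The closest classification in the noncommutative setting is due to Barnich, Brandt and Grigoriev \cite{BBG}, who treat the Moyal product as a formal series. The new terms found here become strictly invariant for weak fields, so an expansion in $\Theta$ does not detect them. In form they resemble the couplings of a gauge field to the Goldstone-Wilczek and Euler currents \cite{GW,GRS}, with the map to a sphere built from the field strength and $\Theta$.

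Sec.~\ref{sec2} fixes the setting. Sec.~\ref{sec3} treats the field strengths, starting from constant $\Theta$. Sec.~\ref{sec4} contains the classification of actions and the examples, and Sec.~\ref{sec5} some closing remarks.

\section{The groupoidal setting}\label{sec2}

We follow the conventions of \cite{DKV}. The manifold $X$ is connected and oriented, and cohomology has real coefficients. Let $(\cG,\omega)\rightrightarrows X$ be a symplectic groupoid, global or local, with connected target fibres. A local one exists for every Poisson manifold \cite{CDW}. The two theorems use only the following properties.
\begin{itemize}
\item $\dim\cG=2n$, and the source and target $\sfs,\sft:\cG\to X$ are surjective submersions, Poisson and anti-Poisson respectively.
\item $K_s=\ker\dd\sfs$ and $K_t=\ker\dd\sft$ are the symplectic orthogonals of each other.
\item The fibres of $\sft$ are connected.
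\end{itemize}
The Hamiltonian vector field $Y_h$ is defined by $\omega(\,\cdot\,,Y_h)=\dd h$, and $\{k,h\}=Y_h(k)$. The fields $Y_{\sfs^*f}$ span $K_t$, and the fields $Y_{\sft^*f}$ span $K_s$.

\subsection{Canonical non-commutativity}

For constant $\Theta$ on $X=\R^n$ one takes $\cG=\R^{2n}$ and
\be\label{const}
\sfs=x,\qquad \sft=x+\Theta p,\qquad \omega=\dd\vartheta,\qquad \vartheta=p_i\,\dd x^i+\tfrac12\Theta^{ij}p_i\,\dd p_j .
\ee
A potential is a graph $p=A(x)$, and $y=x+\Theta A(x)$ are the covariant coordinates.

\subsection{Lie-algebra-type non-commutativity}

For $X=\mathfrak g^*$ one takes $\cG=\mathfrak g^*\times G$, with $G$ a connected group integrating $\mathfrak g$, and
\be
\sfs(x,g)=x,\qquad \sft(x,g)=\mathsf{Ad}^*_{g^{-1}}x,\qquad \omega=\dd\vartheta,\qquad\vartheta=-\langle x,\dd g\,g^{-1}\rangle .
\ee
In both examples $\omega$ is exact. This is not assumed in general.

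\subsection{Local symplectic groupoids}

A \emph{local bisection} is a submanifold $\Sigma\subset\cG$ which both $\sfs$ and $\sft$ map diffeomorphically onto open subsets of $X$. We parametrize it by the target, through the section $\sigma=(\sft|_\Sigma)^{-1}$. The source point is then $x=r_\Sigma(y)$, with $r_\Sigma=\sfs\circ\sigma$, and we write
\be
F:=F^t=\sigma^*\omega,\qquad F^s=(r_\Sigma^{-1})^*F .
\ee
A variation of $\sigma$ is a vector field $v$ along $\sigma$ with values in $K_t$. We encode it in the one-form
\be\label{a}
a=\sigma^*(\iota_v\omega),\qquad\text{so that}\qquad \delta F=\dd a
\ee
by Cartan's formula. The map $v\mapsto a$ is an isomorphism at each point. Indeed, its kernel is $K_t\cap(T\Sigma)^\omega=(K_s+T\Sigma)^\omega=0$.

The gauge variation with parameter $f\in C^\infty(X)$ is $v=Y_{\sfs^*f}$. In coordinates $(x,p)$ it reads $\delta_fA_j=\{p_j-A_j,f\}|_{p=A}$, and its one-form is
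\be\label{gauge}
a=-\dd(f\circ r_\Sigma).
\ee

\begin{definition}
Let $\cU\subset\wedge^2T^*X$ be open. A \emph{local form on $\cU$} assigns, to each local bisection whose field strength takes values in $\cU$, a differential form on the domain of $\sigma$. Its value at $y$ is a smooth function of a finite jet of $\sigma$ at $y$. The order of this jet is required to be bounded over a neighbourhood of each point of $\cU$. The form is \emph{invariant} if its gauge variations vanish.
\end{definition}

The jet of $\sigma$ at $y$ and the jet of $A$ at $x=r_\Sigma(y)$ are two descriptions of the jet of the submanifold $\Sigma$. Our notion of locality is therefore the usual one: smooth dependence on $x,A,\del A,\dots$. A gauge variation moves $r_\Sigma$ along the Hamiltonian flow of $f$. Hence a function $\psi(x)$ is covariant, $\delta_f\psi=\{f,\psi\}$, exactly when $\psi\circ r_\Sigma$ is invariant. Likewise, a tensor transforms in the same way as $F^s$ exactly when its pull-back by $r_\Sigma$ is invariant. It is thus enough to classify invariants.

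\section{The field strengths of Poisson electrodynamics}\label{sec3}

\subsection{Canonical non-commutativity}

In the coordinates $(y,p)$ the form in \eqref{const} is $\omega=\dd p_i\wedge\dd y^i-\frac12\Theta^{ij}\dd p_i\wedge\dd p_j$. For any section $p(y)$ of $\sft$, set $N_{ia}=\del p_i/\del y^a$. Then
\be
F=N^T-N-N^T\Theta N,\qquad \I+\Theta F=(\I+\Theta N^T)(\I-\Theta N).
\ee
Since $\del x/\del y=\I-\Theta N$, it follows that $\det(\I+\Theta F)=\det(\del x/\del y)^2$. So the field strength alone decides whether a section is locally a bisection. We now show that this holds in general.

\subsection{Local symplectic groupoids}

Fix $g\in\cG$, let $y=\sft(g)$, and let $2r$ be the rank of $\Theta=\Theta(y)$. For $\xi\in T_y^*X$ put $w_\xi=\xi_aY_{\sft^a}$. The map $\xi\mapsto w_\xi$ is an isomorphism onto $K_s$, and
\be\label{w}
\omega(\,\cdot\,,w_\xi)=\xi\circ\dd\sft,\qquad \dd\sft(w_\xi)=-\Theta\xi .
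\ee
A two-form $F$ at $y$ defines a two-form on $\im\Theta$ by
\be\label{OmegaF}
\Omega_F(u,\Theta\eta)=\eta(u)+F(u,\Theta\eta).
\ee
The vector $\Theta\eta$ lies in the kernel of $\Omega_F$ exactly when $(\I+\Theta F)\Theta\eta=0$. Since $\ker(\I+\Theta F)\subset\im\Theta$, the form $\Omega_F$ is nondegenerate if and only if $(y,F)\in U$.

\begin{lem}\label{linear}
Let $L\subset T_g\cG$ be a complement of $K_t$, and let $F_L$ be $\omega|_L$ transported to $T_yX$ by $\dd\sft$. Then $L\cap K_s=0$ if and only if $(y,F_L)\in U$. For each $(y,F)\in U$, the set of complements with $F_L=F$ is non-empty and connected.
\end{lem}

\begin{proof}
The space $R=K_s\cap K_t$ is the radical of $\omega$ on both $K_s$ and $K_t$. Write $K_s=S\oplus R$ and $K_t=S'\oplus R$. Then $S$ and $S'$ are orthogonal symplectic subspaces of dimension $2r$, and $R$ is Lagrangian in $(S\oplus S')^\omega$. Choose a Lagrangian complement $R'$ of $R$ there. The map $\dd\sft$ identifies $S\oplus R'$ with $T_yX$, and $S$ with $\im\Theta$.

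Each $L$ is the graph of a linear map $(M,Q):S\oplus R'\to S'\oplus R$, and
\[
F_L(u,u')=\omega(u,u')+\omega(Mu,Mu')+\omega(Qu,u')+\omega(u,Qu').
\]
On $S\times S$ the last two terms vanish. By \eqref{w} and \eqref{OmegaF}, this block of the equation says
\[
\Omega_{F_L}=(M|_S)^*\omega .
\]
Moreover $L\cap K_s\simeq\ker M|_S$, which proves the first claim.

If $\Omega_F$ is nondegenerate, the solutions $M|_S$ of $(M|_S)^*\omega=\Omega_F$ form a copy of the connected group $Sp(2r,\R)$. The map $M|_{R'}$ is free. For fixed $M$, the remaining blocks of $F_L$ are a surjective affine function of $Q$. The set in question is therefore an affine bundle over $Sp(2r,\R)$.
\end{proof}

In particular the field strength of a bisection lies in $U$, and from now on $\cU$ denotes an open subset of $U$.

We next make contact with $\cF$. The gauge invariant momenta $\Pi_a$ of \cite{DKV} are obtained from the momenta $p_a$ by the right translation which takes $\Sigma$ to the units. At the units one has $p_a=0$ and $\{\sft^b,p_a\}=\delta^b_a$, and right translations preserve the fields $Y_{\sft^b}$. Hence
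\be\label{Pi}
\Pi_a=0,\qquad\{\sft^b,\Pi_a\}=\delta^b_a\qquad\text{on }\Sigma .
\ee
These conditions fix $\dd\Pi_a$ along any local bisection, and nothing else is needed to define
\be
\cF_{ab}=\{\Pi_a,\Pi_b\}|_\Sigma,\qquad D_a\psi=\{\sfs^*\psi,\Pi_a\}|_\Sigma .
\ee

To compute these, write $Y_{\Pi_b}=\dd\sigma(u)+w_\xi$ at a point of $\Sigma$. This vector is $\omega$-orthogonal to $\Sigma$, which gives $\xi=-Fu$. Its image under $\dd\sft$ is $\del_b$, which gives $(\I+\Theta F)u=\del_b$. Now $\dd\Pi_a$ annihilates $\dd\sigma(u)$, so $\cF_{ab}=\dd\Pi_a(w_\xi)=-\xi_a$. Also $\dd(\sfs^*\psi)$ annihilates $w_\xi$, so $D_b\psi=u(\psi\circ r_\Sigma)$. We have obtained the following.

\begin{proposition}\label{relation}
For every Poisson tensor and every local bisection, $\I+\Theta(y)F$ is invertible. As functions of $y$,
\be\label{SW}
\cF=F(\I+\Theta F)^{-1},\qquad F=\cF(\I-\Theta\cF)^{-1},\qquad D_a=(\I-\Theta\cF)^b{}_a\,\frac{\del}{\del y^b}.
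\ee
\end{proposition}

The relation between $\cF$ and $F$ is the Seiberg-Witten formula for constant fields \cite{SW}. It was derived in \cite{DKV} for constant and linear $\Theta$. The general formula given there contains two further matrices built from the Jacobian of the right translation, and \eqref{SW} shows that they are not needed.

\subsection{All covariant quantities}

Let $J^{k+1}$ be the manifold of $(k+1)$-jets of local bisections. Let $B^k$ be the manifold of $k$-jets of closed two-forms with values in $U$. Taking the field strength defines a map $\Phi_k:J^{k+1}\to B^k$.

\begin{theorem}\label{thmA}
For every $k\geq0$, the map $\Phi_k$ is a surjective submersion with connected fibres, and the tangent spaces of its fibres are spanned by gauge variations. Consequently, a local function is invariant if and only if it is a smooth function of $y$ and of the jet of $F$. Equivalently, the covariant local functions are exactly the smooth functions of
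\[
y^a(x),\qquad \cF_{ab},\qquad D_c\cF_{ab},\qquad D_dD_c\cF_{ab},\qquad\dots
\]
\end{theorem}

\begin{proof}
The map $\Phi_k$ preserves $y$, so it suffices to compute its differential at fixed $y$. By \eqref{a}, the tangent vectors at the jet of $\sigma$ are the $(k+1)$-jets of one-forms $a$, and $\dd\Phi_k$ sends $j^{k+1}a$ to $j^k\dd a$. This is onto by the Poincar\'e lemma. If $j^k\dd a=0$, the Taylor polynomial of $a$ of degree $k+1$ is closed, hence equal to some $\dd h$. By \eqref{gauge} it is then a gauge variation, with $f=-h\circ r_\Sigma^{-1}$ near $r_\Sigma(y)$. Conversely, gauge variations have $\dd a=0$.

We prove that the fibres are non-empty and connected by induction on $k$. We use that an open surjection with connected fibres and connected base has a connected domain.

The fibre of $\Phi_0$ over $(y,F)$ projects to the connected manifold $\sft^{-1}(y)$. This projection is a submersion, because gauge variations span $K_t$. By Lemma \ref{linear} it is onto and has connected fibres.

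For $k\geq1$, project the fibre of $\Phi_k$ over $j^kF$ to the fibre of $\Phi_{k-1}$ over $j^{k-1}F$. This is a submersion, because both tangent spaces are spanned by gauge variations. Now add to $\sigma$, in coordinates, a homogeneous polynomial $v$ of degree $k+1$. The $k$-jet of the field strength changes by exactly $\dd a$, where $a$ is the homogeneous polynomial corresponding to $v$ at $y$. Indeed, the terms quadratic in $v$ vanish to order $2k>k$. Every closed homogeneous two-form of degree $k$ is such a $\dd a$. So the projection is onto, and its fibres are affine spaces.

An invariant function is thus constant on the fibres of the surjective submersion $\Phi_k$, and descends to a smooth function on $B^k$. Finally, \eqref{SW} expresses the two families $(y,F,\del F,\dots)$ and $(y,\cF,D\cF,\dots)$ in terms of each other.
\end{proof}

In particular, every covariant field strength depending on first derivatives of the potential is a pointwise function of $y$ and $F^t$. The most general strictly invariant Lagrangian is
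\be\label{strict}
\mathcal L(y,\cF,D\cF,\dots)\,\det\Big(\frac{\del y}{\del x}\Big)\,\dd^nx .
\ee

\section{Poisson Chern-Simons theories}\label{sec4}

\subsection{Gauge invariant actions}

A Lagrangian is a local $n$-form $L$. For variations with compact support, integration by parts gives
\be
\delta\int L=\int a\wedge\cE
\ee
with a unique local $(n-1)$-form $\cE=E(L)$. The field equation is $\cE=0$. For a two-parameter family of bisections which is constant outside a compact set, $\cE$ satisfies the Helmholtz condition
\be\label{H}
\del_1\int a_2\wedge\cE=\del_2\int a_1\wedge\cE .
\ee
By \eqref{gauge}, the action is invariant under gauge variations of compact support if and only if $\dd\cE=0$.

We identify an action with its form $\cE$. This disregards total derivatives, and it includes multivalued actions of Wess-Zumino type, since \eqref{H} is the condition for a Lagrangian to exist locally \cite{Tak}.

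\begin{definition}
A \emph{gauge invariant action on $\cU$} is a local $(n-1)$-form $\cE$ on $\cU$ satisfying \eqref{H} and $\dd\cE=0$. It is \emph{strict} if $\cE=E(L)$ for an invariant local $n$-form $L$ on $\cU$. The quotient of the space of gauge invariant actions by the strict ones is denoted $\CS(\cU)$.
\end{definition}

For a differential form $\beta$ on $\cU$, let $\beta[F]$ be its pull-back by the section $y\mapsto(y,F(y))$. Regard $\dd a$ as a vertical vector field along this section. If $\beta$ is closed and has degree $n+1-2k$, define $\cE_{\beta,k}$ by
\be\label{Ebeta}
\int a\wedge\cE_{\beta,k}=\int\Big((\iota_{\dd a}\beta)[F]\wedge F^k+k\,a\wedge\beta[F]\wedge F^{k-1}\Big).
\ee
Cartan's formula and an integration by parts give
\begin{align}
\cE_{\beta,k}&=E\big(\gamma[F]\wedge F^k\big)&&\text{if }\beta=\dd\gamma,\label{exact}\\
\cE_{\beta,k}&=E\big(\sigma^*\vartheta\wedge\beta[F]\wedge F^{k-1}\big)&&\text{if }\omega=\dd\vartheta\text{ and }k\geq1.\label{lagr}
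\end{align}
The action of \cite{DKV} is the case $n=3$, $k=2$, $\beta=1$.

\begin{theorem}\label{thmB}
Let $(X,\Theta)$ be any Poisson manifold and let $\cU\subset U$ be open.
\begin{itemize}
\item[(i)] The gauge invariant actions on $\cU$ are exactly the closed $(n-1)$-forms $\cE[F]$, depending only on $y$ and the jet of $F$, whose linearization $\cE'$ satisfies
\be\label{sym}
\int a_2\wedge\cE'(\dd a_1)=\int a_1\wedge\cE'(\dd a_2)
\ee
for all one-forms $a_1,a_2$ of compact support.
\item[(ii)] The map $(\beta_k)\mapsto\sum_k\cE_{\beta_k,k}$ induces an isomorphism
\[
\bigoplus_{k\geq0}H^{n+1-2k}(\cU)\ \simeq\ \CS(\cU).
\]
\item[(iii)] For $p\leq n$, the map $(\beta_k)\mapsto\sum_k\beta_k[F]\wedge F^k$ identifies $\bigoplus_{k\geq0}H^{p-2k}(\cU)$ with the closed invariant local $p$-forms, modulo differentials of invariant local forms. For $p=n$, ``closed'' means $E(L)=0$.
\end{itemize}
\end{theorem}

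Part (i) says that gauge invariant Poisson dynamics correspond one to one to gauge invariant dynamics of an ordinary abelian field restricted to $\cU$. For one action and linear $\Theta$, such a correspondence is the result of \cite{Kur26}. Part (iii) lists the topological currents and the $\theta$-terms.

\begin{proof}[Proof of (i)]
The pull-back of $\omega$ by a two-parameter family is
\[
F+\dd\epsilon_1\wedge a_1+\dd\epsilon_2\wedge a_2+\omega(v_1,v_2)\,\dd\epsilon_1\wedge\dd\epsilon_2 .
\]
It is closed, so $\del_1a_2-\del_2a_1=-\dd\,\omega(v_1,v_2)$. When $\dd\cE=0$, condition \eqref{H} is therefore equivalent to
\be\label{H2}
\int a_2\wedge\del_1\cE=\int a_1\wedge\del_2\cE .
\ee
Let $v_1$ be a gauge variation. Then $a_1$ is exact and $\del_2\cE$ is closed, so the right-hand side vanishes. As $a_2$ is arbitrary, $\cE$ is invariant. By Theorem \ref{thmA} it depends only on $y$ and the jet of $F$, and \eqref{H2} becomes \eqref{sym}.

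Both $\dd\cE=0$ and \eqref{sym} are pointwise conditions on a finite jet of $F$. Since $\Phi_k$ is onto, they hold for all closed two-forms with values in $\cU$. The converse follows from the same equivalence of \eqref{H} and \eqref{H2}.
\end{proof}

\subsection{Proof of the classification}

For an open set $O\subset\cU$ and $p\leq n$, let $\cI^p(O)$ be the space of invariant local $p$-forms on $O$. By Theorem \ref{thmA} we may view them as depending on the jet of an arbitrary closed two-form $F$ with values in $O$. Let $\cI^{n+1}(O)$ be the space of gauge invariant actions on $O$. We obtain a complex of sheaves on $\cU$,
\be
\cI^0\xrightarrow{\ \dd\ }\cI^1\xrightarrow{\ \dd\ }\cdots\xrightarrow{\ \dd\ }\cI^n\xrightarrow{\ E\ }\cI^{n+1}.
\ee
Parts (ii) and (iii) describe the cohomology of its global sections. We first compute the cohomology of the stalks.

\begin{lem}\label{local}
At each point of $\cU$, the stalk cohomology of $\cI$ is zero in odd degrees and one-dimensional in each even degree $2j\leq n+1$. It is generated by $F^j$ if $2j\leq n$, and by the action $\cE=F^{j-1}$ if $2j=n+1$.
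\end{lem}

\begin{proof}
Work on $O=D\times C$, where $D$ is a coordinate ball and $C$ is a ball of skew matrices centred at $F_0$. We may take $O$ so small that the given germ has finite order. Put $F_\tau=F_0+\tau(F-F_0)$ for $\tau\in[0,1]$. This is a closed form with values in $C$.

\smallskip\noindent\emph{Step 1: operators.} By an operator we mean a linear differential operator acting on ordinary forms on $D$, whose coefficients are finite order functions of $y$ and the jet of $F$. We need two facts.

(a) Let $T$ be an operator with values in $p$-forms. If $p<n$ and $\dd\circ T=0$, then $T=\dd\circ T_1$ for an operator $T_1$; for $p=0$ this means $T=0$. Indeed, the principal symbol satisfies $\xi\wedge T(\xi)=0$. The Koszul complex of polynomial forms, with differential $\xi\wedge$, is exact in form degree less than $n$. So we can lower the order of $T$ by subtracting an operator of the form $\dd\circ T_1$, and repeat. For $p=n$ the same conclusion holds if $\int T(u)=0$ for all $u$ of compact support, by integration by parts.

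(b) An operator on one-forms which vanishes on exact forms factors through $\dd$. This is the Poincar\'e lemma for Taylor polynomials.

\smallskip\noindent\emph{Step 2: cocycles of degree $p\leq n$.} Let $\alpha$ be a cocycle with linearization $\alpha'$. If $p=0$, then (a) gives $\alpha'(\dd a)=0$, so $\alpha$ is independent of $F$ and hence constant.

If $p\geq1$, two applications of (a) give operators $\lambda,\eta$ with
\[
\alpha'(\dd a)=\dd\lambda(a),\qquad \lambda(\dd h)=\dd\eta(h).
\]
Separate the term without derivatives of $h$, writing $\eta(h)=h\,\nu+\eta_1(\dd h)$ with $\nu\in\cI^{p-2}$. For $p=1$ we have $\eta=0$. Taking $h=1$ shows that $\dd\nu=0$. The operator $\lambda(a)-a\wedge\nu-\dd\eta_1(a)$ vanishes for $a=\dd h$, so by (b) it equals $\mu(\dd a)$ for some operator $\mu$. Hence, for every closed two-form $b$,
\[
\alpha'(b)=\dd\mu(b)+b\wedge\nu .
\]
Evaluate the coefficients at $F_\tau$, take $b=F-F_0$, and integrate over $\tau$:
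\[
\alpha[F]=\alpha[F_0]+\dd\int_0^1\mu_{F_\tau}(b)\,\dd\tau+b\wedge\int_0^1\nu[F_\tau]\,\dd\tau .
\]
By induction on $p$, we have $\nu=\dd\nu_1+cF^{j-1}$, where $c$ is a constant which occurs only if $p=2j$. The form $\nu_1$ contributes an exact term, and $b\wedge\int_0^1F_\tau^{j-1}\dd\tau=(F^j-F_0^j)/j$. The remaining terms are closed and independent of the field, hence exact on $D$. So $\alpha$ is cohomologous to $(c/j)F^j$ if $p=2j$, and to zero if $p$ is odd.

\smallskip\noindent\emph{Step 3: the forms $F^j$, $2j\leq n$, are not exact.} This is clear for $j=0$. Suppose that $F^j=\dd\alpha$ with $j\geq1$. Linearizing and using (a), we get
\[
j\,a\wedge F^{j-1}-\alpha'(\dd a)=\dd\eta(a).
\]
Setting $a=\dd h$ and using (a) again gives $j\,hF^{j-1}-\eta(\dd h)=\dd\zeta(h)$, with $\zeta=0$ if $j=1$. For $h=1$ this says that $F^{j-1}$ is exact, contrary to the induction hypothesis.

\smallskip\noindent\emph{Step 4: degree $n+1$.} Let $\cE\in\cI^{n+1}$. By Step 2, $\cE=\dd\Psi+cF^{(n-1)/2}$, where $\Psi\in\cI^{n-2}$ and the last term occurs only for odd $n$. That term satisfies \eqref{sym} by Stokes' theorem. Hence so does $\cE_0=\dd\Psi$.

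Consider the invariant Lagrangian $L=(F-F_0)\wedge\int_0^1\Psi[F_\tau]\dd\tau$. Write $F-F_0=\dd\hat a$ locally. Up to an exact form, $L$ equals $\int_0^1\hat a\wedge\cE_0[F_\tau]\dd\tau$. By locality, \eqref{sym} holds also when only one of the two forms has compact support. Therefore
\[
\delta\int L=\int a\wedge\int_0^1\Big(\cE_0[F_\tau]+\tau\frac{\del}{\del\tau}\cE_0[F_\tau]\Big)\dd\tau=\int a\wedge\cE_0[F],
\]
so $\cE_0$ is strict.

Conversely, let $L$ be any invariant Lagrangian. Integration by parts gives $\delta\int L=\int\dd a\wedge\Psi$ with $\Psi$ invariant, so $E(L)=\dd\Psi$. By Step 3, the action $F^{(n-1)/2}$ is not of this form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} (ii) and (iii)]
Let $\Lambda^q$ and $Z^q$ be the sheaves of $q$-forms and of closed $q$-forms on $\cU$. Define a complex $\cK$, with the de Rham differential on each summand, by
\[
\cK^p=\bigoplus_{k\geq0}\Lambda^{p-2k}\quad(p\leq n),\qquad \cK^{n+1}=\bigoplus_{k\geq0}Z^{n+1-2k}.
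\]
Map the $k$-th summand to $\cI$ by $\beta\mapsto\beta[F]\wedge F^k$ in degrees $p\leq n$, and by $\beta\mapsto\cE_{\beta,k}$ in degree $n+1$. The form $\cE_{\beta,k}$ does belong to $\cI^{n+1}$. Indeed, either $\beta$ is locally exact and \eqref{exact} applies, or $\beta$ is a locally constant function and $\cE_{\beta,k}=k\beta F^{k-1}$. Since $\dd F=0$, and by \eqref{exact}, we have a morphism of complexes $\cK\to\cI$.

By the Poincar\'e lemma, the stalk cohomology of $\cK$ is generated by the function $1$ in each summand with $2k\leq n+1$. These generators are sent to non-zero multiples of those of Lemma \ref{local}. The morphism is thus an isomorphism on stalk cohomology, and therefore on hypercohomology \cite{God}.

In both complexes, the terms of degree at most $n$ are modules over the smooth functions on $\cU$. They are fine sheaves and have no higher cohomology. In the spectral sequence $H^q(\cU,\cI^p)\Rightarrow\mathbb H^{p+q}(\cU,\cI)$, the non-zero terms with $q>0$ thus have total degree at least $n+2$, and the same holds for $\cK$. Up to degree $n+1$, hypercohomology is therefore the cohomology of global sections. For $\cK$ this is $\bigoplus_kH^{p-2k}(\cU)$ in degree $p$, which proves the theorem.
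\end{proof}

\subsection{Counting the Chern-Simons terms}

The ratio $\sfP(y,F)=\Omega_F^r/\Omega_0^r$ of volume forms on $\im\Theta$ is the Pfaffian square root of $\det(\I+\Theta F)$. It is a polynomial in $\Theta$ and $F$:
\be\label{P}
\sfP=1-\langle\Theta,F\rangle+\tfrac14\langle\Theta\wedge\Theta,F\wedge F\rangle-\cdots,\qquad\langle\Theta,F\rangle=\sum_{a<b}\Theta^{ab}F_{ab}.
\ee
The component of $U$ which contains the vacuum is $U_+=\{\sfP>0\}$. Through $F\mapsto\Omega_F$, its fibre over $y$ is an affine bundle over $GL^+(2r,\R)/Sp(2r,\R)$, and so is homotopy equivalent to $SO(2r)/U(r)$.

For a global groupoid, every jet over $U_+$ belongs to a global bisection. Indeed, by Theorem \ref{thmA} the jets at $y$ which lie over $U_+$ form a connected manifold. The right translations generated by one-forms of compact support realize all variations, so their orbits in this manifold are open. There is thus a single orbit, that of the unit bisection.

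Define the weak field region
\be
U_0=\{(y,F):\ \sfP(y,\tau F)>0\text{ for all }\tau\in[0,1]\}.
\ee
It is open and retracts onto the zero section. Hence $\CS(U_0)\simeq\bigoplus_kH^{n+1-2k}(X)$, exactly as for $\Theta=0$. Every further term on $U_+$ can be chosen to be strict on $U_0$, but its invariant Lagrangian does not extend to $U_+$.

\begin{proposition}\label{rank4}
Suppose that $\Theta$ has rank at most four everywhere, as is always the case for $n\leq5$. Let $X_4\subset X$ be the open set where the rank is four. Then
\[
H^p(U_+)\simeq H^p(X)\oplus H^{p-2}(X_4).
\]
\end{proposition}

\begin{proof}
The projection to $X$ splits the restriction $H^p(U_+)\to H^p(U_0)\simeq H^p(X)$. So $H^p(U_+)\simeq H^p(X)\oplus H^p(U_+,U_0)$.

Outside $X_4$ the function $\sfP$ is affine in $F$, so $U_+$ and $U_0$ agree there. Thus $U_+$ is the union of the open sets $U_0$ and $U_+|_{X_4}$. By excision, and by retracting $U_0|_{X_4}$ to the zero section, $H^p(U_+,U_0)\simeq H^p(U_+|_{X_4},X_4)$.

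Over $X_4$, the bundle $\im\Theta$ has rank four and is oriented by $\Omega_0^2$. Choose a metric on it, and split $\Omega_F$ into its self-dual and anti-self-dual parts. The condition $\sfP>0$ becomes $|\Omega_F^+|>|\Omega_F^-|$. Therefore
\be\label{n}
\mathbf n=\Omega_F^+/|\Omega_F^+|
\ee
maps $U_+|_{X_4}$ to the oriented two-sphere bundle of unit self-dual forms, and it is a fibre bundle with convex fibres. It takes the zero section to a section of the sphere bundle. The cohomology of the sphere bundle relative to this section is $H^{p-2}(X_4)$, by the Thom isomorphism.
\end{proof}

Combining this with Theorem \ref{thmB}, and writing $b_i$ for the Betti numbers, we get:

\begin{corollary}\label{low}
For any Poisson structure on $X=\R^n$,
\[
\dim\CS(U_+)=\begin{cases}1,&n=3,\\ b_1(X_4)+b_3(X_4),&n=4,\\ 1+b_0(X_4)+b_2(X_4)+b_4(X_4),&n=5.\end{cases}
\]
\end{corollary}

On $\R^3$, every gauge invariant action on $U_+$ is thus a multiple of the action of \cite{DKV} plus one of the form \eqref{strict}. On $\R^4$, the $\kappa$-Minkowski, angular and $\mathfrak{su}(2)$ structures have rank at most two, so \eqref{strict} exhausts their gauge invariant actions on $U_+$.

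\subsection{Canonical non-commutativity}

For constant $\Theta$ of rank $2r\geq2$ on $\R^n$, the set $U_+$ is homotopy equivalent to $SO(2r)/U(r)$. The Poincar\'e polynomial of this space is $\prod_{j=1}^{r-1}(1+q^{2j})$ \cite{MT}. Theorem \ref{thmB} then gives:

\begin{corollary}
For constant $\Theta$ and even $n$, $\CS(U_+)=0$. For odd $n$, its dimension is the number of subsets of $\{1,\dots,r-1\}$ whose sum is at most $(n+1)/2$.
\end{corollary}

For $n=2r+1=3,5,7,9,11$ these numbers are $1,2,4,7,11$. In five dimensions, with $\mathbf n\in S^2$ as in \eqref{n}, the two Lagrangians are
\be
\sigma^*\vartheta\wedge F\wedge F,\qquad\qquad \sigma^*\vartheta\wedge F\wedge\epsilon_{ijk}\,\mathbf n^i\,\dd\mathbf n^j\wedge\dd\mathbf n^k .
\ee
The second one is new.

\subsection{Lie-algebra-type non-commutativity}

Consider $\R^4=\mathfrak{aff}(\C)^*$, with non-zero brackets
\be
\Theta^{13}=-\Theta^{24}=y^1,\qquad\Theta^{14}=\Theta^{23}=y^2 .
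\ee
Put $z=y^1+iy^2$. The Pfaffian of $\Theta$ is $|z|^2$, so $X_4=\{z\neq0\}$ has the homotopy type of a circle. By Corollary \ref{low} there is exactly one Chern-Simons term. To write it, introduce the self-dual components
\[
u=\tfrac12(F_{13}-F_{24})+\tfrac i2(F_{14}+F_{23}),\qquad c=\tfrac12(F_{12}+F_{34}),
\]
and let $e\in\R^3$ collect the anti-self-dual ones, normalized so that $\mathrm{Pf}\,F=|u|^2+c^2-|e|^2$. Then \eqref{P} becomes
\be
\sfP=|1-\bar zu|^2+|z|^2\,(c^2-|e|^2).
\ee
Define
\be
m=(1-\bar zu,\ y^1+ic\,y^2)\in\C^2 .
\ee
If $m=0$, then $z\neq0$ and $y^1=0$, hence $c=0$ and $\sfP\leq0$. So $m$ has no zeros on $U_+$. The pull-back $\beta$ of the volume form of $S^3$ by $m/|m|$ is therefore a closed, real analytic three-form on $U_+$.

To see that $\beta$ is not exact, consider the cycle $S^1\times S^2$ given by
\[
z=\exp(i\varphi),\qquad y^3=y^4=0,\qquad e=0,\qquad u=z(1-q),\qquad|q|^2+c^2=1 .
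\]
On it $\sfP=1$ and $m=(q,\cos\varphi+ic\sin\varphi)$. The preimage of $(0,1)$ under $m/|m|$ consists of the two points $q=0$, $\varphi=0$, $c=\pm1$. In the coordinates $(q,\varphi)$ the Jacobian there has the sign of $c$. The chart $q$ has opposite orientations at the two poles, so the two points contribute equally and the degree is $\pm2$. With \eqref{lagr} we conclude:

\begin{proposition}
On $\mathfrak{aff}(\C)^*\simeq\R^4$, the space $\CS(U_+)$ is one-dimensional and is generated by the action
\be
S=\int\sigma^*\vartheta\wedge\Big(\frac{m}{|m|}\Big)^*\mathrm{vol}_{S^3}.
\ee
This action is gauge invariant, and no strictly invariant Lagrangian on $U_+$ has the same Euler-Lagrange form.
\end{proposition}

The summand $b_3(X_4)$ in Corollary \ref{low} occurs as well. Let $\Theta_0$ be constant and nondegenerate, and put $\Theta=Z\Theta_0Z$ with $Z=|y|^2\,\I-2yy^T$. Away from the origin this is the image of $\Theta_0$ under the inversion $y\mapsto y/|y|^2$. It is therefore a polynomial Poisson tensor on $\R^4$, and $X_4=\R^4\setminus\{0\}$. The corresponding term has $k=0$ and is of Wess-Zumino type.

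\section{Conclusions}\label{sec5}

The local gauge invariant content of a bisection is the jet of one closed two-form, restricted only by $\det(\I+\Theta F)\neq0$. This accounts for the relations among the known field strengths and extends them to all covariant quantities. It also reduces the classification of actions to the de Rham cohomology of a finite-dimensional manifold. For weak fields the result agrees with the commutative one. At finite $\Theta$ the excluded locus can create cohomology, and with it new Chern-Simons terms, in four dimensions as well as in odd ones.

The classification is classical and off shell, and it concerns the pure gauge sector. We have not studied the solutions of the new models, their coupling to matter, or the quantization of their coefficients. Theorem \ref{thmB} holds for every Poisson tensor, but we have evaluated the cohomology of $U_+$ only for constant $\Theta$ and for rank at most four. Whether the new terms are semiclassical limits of actions for star products remains open.

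\end{document}
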